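\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Size}{\operatorname{Size}}

\begin{document}
\title[Semi-Degenerate Simplex Multipliers by Induction]{An Inductive Proof of $L^p$ Estimates for Semi-Degenerate Simplex Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesler obtains $L^p$ estimates for the simplex multipliers $C^{1,1,-2}$ and $C^{1,1,1,-2}$ by studying nested wave packet models near each vertex of a polytope of exponents. Here we derive such estimates from one short induction on the number of inputs. We recover his theorem for $C^{1,1,-2}$ in full. We recover his theorem for $C^{1,1,1,-2}$ whenever $0<1/p_1+1/p_2<3/2$, and show that at each remaining exponent it is either false or implies an open bound for the bilinear Hilbert transform. The sharp target ranges $r>1/2$ and $r>1/3$ follow, as does Kesler's conjecture that every semi-degenerate simplex multiplier satisfies some $L^p$ estimate.
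\end{abstract}
\maketitle

\section{Introduction}

The expansion of solutions to AKNS systems leads to the simplex multipliers
\[
C^{\vec\alpha}(f_1,\dots,f_n)(x)=\int_{\frac{\xi_1}{\alpha_1}<\dots<\frac{\xi_n}{\alpha_n}}\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi ix\xi_j}\,d\vec\xi ,\qquad \alpha_j\in\R\setminus\{0\};
\]
see \cite{MTTs}. Let $1<p_j\le\infty$ and $1/r=\sum_j1/p_j>0$. We say that $C^{\vec\alpha}$ is \emph{bounded at} $\vec p$ if $\|C^{\vec\alpha}(\vec f)\|_r\lesssim\prod_j\|f_j\|_{p_j}$ for Schwartz functions, and we put $x(\vec p)=(1/p_1,\dots,1/p_n,1-1/r)$.

Lacey and Thiele \cite{LT} bound $C^{1,1}$, a form of the bilinear Hilbert transform, when $0<1/p_1+1/p_2<3/2$. Muscalu, Tao, and Thiele treat the Biest $C^{1,1,1}$ in \cite{MTTb}. In \cite{MTTs} they prove $L^2$ estimates whenever no sum of consecutive $\alpha_j$ vanishes, and in \cite{MTTc} they show that $C^{1,-1,1}$ satisfies no estimates. Kesler \cite{K} calls $\vec\alpha$ \emph{semi-degenerate} if some sum of consecutive entries vanishes but no two adjacent entries cancel. His results involve the following regions, with interiors taken in the hyperplane $\sum_jx_j=1$. We quote from the arXiv version of \cite{K}.

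\begin{definition}
$\mathbb A$ is the interior of the convex hull of
\begin{gather*}
(1,\tfrac12,\tfrac12,-1),\ (\tfrac12,1,\tfrac12,-1),\ (\tfrac12,\tfrac12,1,-1),\ (-\tfrac32,\tfrac12,1,1),\ (-\tfrac32,1,\tfrac12,1),\\
(\tfrac12,-\tfrac12,1,0),\ (0,-\tfrac12,1,\tfrac12),\ (0,1,-\tfrac12,\tfrac12),\ (\tfrac12,1,-\tfrac12,0),
\end{gather*}
and $\mathbb A'=\{(x_3,x_2,x_1,x_4):x\in\mathbb A\}$. Next, $\mathbb B$ is the interior of the convex hull of $(1,1,\frac12,\frac12,-2)$, $(-2,1,\frac12,\frac12,1)$, the eight points with
\begin{equation}\label{Bplus}
(x_3,x_4)\in\{(1,\tfrac12),(\tfrac12,1)\},\quad (x_1,x_2,x_5)\in\{(1,\tfrac12,-2),(-2,\tfrac12,1),(0,-\tfrac32,1),(1,-\tfrac32,0)\},
\end{equation}
and the six points with
\begin{equation}\label{Bminus}
(x_3,x_4)\in\{(1,-\tfrac12),(-\tfrac12,1)\},\quad (x_1,x_2,x_5)\in\{(\tfrac12,0,0),(0,\tfrac12,0),(0,0,\tfrac12)\}.
\end{equation}
Finally, $\mathbb B'=\{(x_1,x_3,x_4,x_2,x_5):x\in\mathbb B\}$.
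\end{definition}

We give new proofs of two theorems.

\begin{theorem}\label{T1}
$C^{1,1,-2}$ is bounded at $\vec p$ whenever $x(\vec p)\in\mathbb A\cap\mathbb A'$. It is also bounded, for suitable $\vec p$, into each $L^r$ with $1/2<r<\infty$.
\end{theorem}

\begin{theorem}\label{T2}
$C^{1,1,1,-2}$ is bounded at $\vec p$ whenever $x(\vec p)\in\mathbb B\cap\mathbb B'$ and
\begin{equation}\label{extra}
0<1/p_1+1/p_2<3/2 .
\end{equation}
It is also bounded, for suitable $\vec p$, into each $L^r$ with $1/3<r<\infty$.
\end{theorem}

Theorem \ref{T1} contains Theorem 3 of \cite{K}. Theorem 4 of \cite{K} is stated without \eqref{extra}, and we do not prove it in that form. As \S2 shows, it is false when $1/p_1+1/p_2=0$, and when $1/p_1+1/p_2\ge3/2$ it implies an open bound for $C^{1,1}$. Examples in \cite{K} show that the thresholds $1/2$ and $1/3$ are sharp.

Both theorems are cases of a single statement. A \emph{block} is a nonempty set $S$ of consecutive indices. Put
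\[
\beta_j=\min\Big\{\frac12,\,1-\frac1{p_j}\Big\},\qquad \alpha_S=\sum_{j\in S}\alpha_j,\qquad \beta_S=\sum_{j\in S}\beta_j,\qquad \frac1{p_S}=\sum_{j\in S}\frac1{p_j}.
\]

\begin{theorem}\label{T3}
Let $n\ge2$. Suppose that $0<1/p_j+1/p_{j+1}<3/2$ for $1\le j<n$, and that $\beta_S>1$ for every block $S$ with $\alpha_S=0$. Then $C^{\vec\alpha}$ is bounded at $\vec p$.
\end{theorem}

If every $p_j=2$, then $\beta_S=|S|/2$. This settles Conjecture 5 of \cite{K}:

\begin{corollary}
If no two adjacent entries of $\vec\alpha$ cancel, then $C^{\vec\alpha}$ maps $L^2\times\dots\times L^2$ into $L^{2/n}$.
\end{corollary}

The proof in \cite{K} divides the two simplexes into three and eleven regions. It estimates nested model sums and their adjoints near the vertices listed above, and it relies on the size and energy lemmas for the Biest. We use none of these steps. We restrict the inputs in a block $S$ smoothly to a frequency interval $\omega$ and bound the $\ell^q$ sum of the outputs over disjoint $\omega$. On a small Whitney cube the operator is a product of operators of the same kind for shorter blocks, so induction applies. If $\beta_S>1$, the triangle inequality over trees completes the step, and the value of $\alpha_S$ is irrelevant. If $\beta_S\le1$, then $\alpha_S\ne0$, and we interpolate with Bessel's inequality. Apart from the maximal theorem and Littlewood--Paley theory, we quote only multilinear interpolation and the classical single-frequency Lemma \ref{JN}.

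Several ideas come from earlier work. Tree selection and the Bessel inequality go back to \cite{LT}. Comparing a sum restricted in scale with the unrestricted sum, as in Lemma \ref{l2}, comes from \cite{MTTb} and is also used in \cite{K}. Combining an $\ell^1$ bound with an $\ell^2$ bound is Kesler's idea. Lemma \ref{forest} and its use are a discrete form of the outer measure method of Do and Thiele \cite{DT}, as localized by Di Plinio and Ou \cite{DO} and Uraltsev \cite{U}. Our inductive claim and the threshold $\beta_S>1$ are suggested by Lyons' theory \cite{L} and by Do, Muscalu, and Thiele \cite{DMT}. The latter prove the variation bound for $C^{1,1}$ with sharp cutoffs, which is harder, and leave general coefficients open.

In \S2 we explain condition \eqref{extra}. Theorem \ref{T3} is proved in \S3, and Theorems \ref{T1} and \ref{T2} are deduced in \S4.

\section{Counterexamples}

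This section is not used in the proofs of the theorems.

\begin{prop}\label{nec}
If $C^{1,1,1,-2}$ is bounded at $\vec p$, then $C^{1,1}$ maps $L^{p_1}\times L^{p_2}$ into $L^p$, where $1/p=1/p_1+1/p_2$. In particular, $p<\infty$.
\end{prop}

\begin{proof}
Let $f_1,f_2,g_3,g_4$ be band-limited Schwartz functions, and put $u=C^{1,1}(f_1,f_2)$, $f_3=e^{2\pi itx}g_3$, and $f_4=e^{-8\pi itx}g_4$. For large $t$ we have $|C^{1,1,1,-2}(\vec f)|=|ug_3g_4|$. Hence
\[
\|ug_3g_4\|_r\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}\|g_3\|_{p_3}\|g_4\|_{p_4}.
\]
By Fatou's lemma this extends to all Schwartz $f_1,f_2$ and all bounded, compactly supported $g_3,g_4$. If $p<\infty$, take $g_j=|u|^{p/p_j}1_J$ and let the interval $J$ increase to $\R$. If $p=\infty$, take $g_3=g_4=1_J$ and shrink $J$ to a point. In both cases $\|u\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$. For $p=\infty$ this is impossible: letting $f_1\to1$ would make the Riesz projection bounded on $L^\infty$.
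\end{proof}

Consider the identities
\begin{align*}
(0,0,\tfrac34,\tfrac14,0)&=\tfrac12(-\tfrac16,-\tfrac16,\tfrac34,\tfrac34,-\tfrac16)+\tfrac12(\tfrac16,\tfrac16,\tfrac34,-\tfrac14,\tfrac16),\\
(0,\tfrac14,0,\tfrac34,0)&=\tfrac14(-\tfrac38,\tfrac14,\tfrac34,\tfrac34,-\tfrac38)+\tfrac34(\tfrac18,\tfrac14,-\tfrac14,\tfrac34,\tfrac18).
\end{align*}
In each line, the two points on the right are relatively interior to the hulls of \eqref{Bplus} and \eqref{Bminus}, respectively. These hulls are parallel and three-dimensional, so both points on the left lie in $\mathbb B$. Thus $(0,0,\frac34,\frac14,0)\in\mathbb B\cap\mathbb B'$, while Proposition \ref{nec} rules out an estimate there. For $1/p_1+1/p_2\ge3/2$, the conclusion of Proposition \ref{nec} is a well-known open problem; see \cite{H}.

\section{$C^{\vec\alpha}$ Estimates}

Throughout this section $\vec\alpha$ and $\vec p$ satisfy the hypotheses of Theorem \ref{T3}. The condition on adjacent exponents gives
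\begin{equation}\label{beta}
p_S<\infty,\qquad \beta_S>1/2,\qquad \beta_S+1/p_S>1\qquad\text{whenever }|S|\ge2 .
\end{equation}
For the last inequality, note that $\beta_j+1/p_j\ge1/2$, with equality only if $p_j=\infty$.

\subsection{Time-Frequency Definitions}

We write $\M$ for the Hardy--Littlewood maximal operator, $c(I)$ for the center of an interval, and $\chi_I(x)=(1+|x-c(I)|/|I|)^{-1}$. The letter $M$ denotes an arbitrarily large exponent, on which constants may depend. For $f_j\in L^1$ and $\Theta\in C_c^\infty(\R^S)$, let
\[
X_S[\Theta](x)=\int\Theta(v)\prod_{j\in S}\hat f_j(\xi_j)e^{2\pi ix\xi_j}\,d\vec\xi,\qquad v_j=\xi_j/\alpha_j ,
\]
where we integrate over the simplex on which $v_j$ increases with $j\in S$.

\begin{definition}
Put $L_1=100$ and $L_d=d(L_{d-1}+2)$. For a dyadic interval $\omega$, let $\A_S(\omega)$ consist of the smooth $\Theta$ supported in $(3\omega)^S$ with $|\partial^\gamma\Theta|\le|\omega|^{-|\gamma|}$ for $|\gamma|\le L_{|S|}$. Set
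\[
F_S(x,\omega)=\sup_{\Theta\in\A_S(\omega)}|X_S[\Theta](x)|.
\]
When $|S|=1$ we write $\A(\omega)$. For $a\neq0$, we call $G(x,\omega)=\sup_{\theta\in\A(\omega)}|\theta(D/a)g(x)|$ a \emph{wave packet transform} of $g$. Here $\theta(D/a)$ is the Fourier multiplier with symbol $\theta(\xi/a)$.
\end{definition}

Thus $F_{\{j\}}$ is a wave packet transform of $f_j$. Changing $x$ multiplies $\Theta$ by a character, so
\begin{equation}\label{const}
F_S(x,\omega)\lesssim(1+|\omega||x-x'|)^{L_{|S|}}F_S(x',\omega),
\end{equation}
and likewise for $G$.

\begin{definition}
A finite family $\mathcal W$ of dyadic intervals is \emph{separated} if the intervals $20\omega$, $\omega\in\mathcal W$, are pairwise disjoint. Taking suprema over separated families, set
\[
V_qF(x)=\sup_{\mathcal W}\Big(\sum_{\omega\in\mathcal W}F(x,\omega)^q\Big)^{1/q},\qquad
\nu_\lambda F(x)=\sup_{\mathcal W}\#\{\omega\in\mathcal W:F(x,\omega)>\lambda\}.
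\]
\end{definition}

\subsection{Reduction to a Variational Estimate}

The claim that we prove by induction is the following.

\begin{theorem}\label{VT}
Let $f_j\in L^1$ and $|f_j|\le1_{E_j}$, where $|E_j|<\infty$ if $p_j<\infty$ and $E_j=\R$ otherwise. Put $A_S=\prod_{j\in S,\,p_j<\infty}|E_j|^{1/p_j}$. If $|S|\ge2$, $q\ge1$, and $q\beta_S>1$, then
\[
\|V_qF_S\|_{L^{p_S,\infty}}\lesssim A_S .
\]
\end{theorem}

\begin{prop}
Theorem \ref{VT} implies Theorem \ref{T3}.
\end{prop}

\begin{proof}
Let $S=\{1,\dots,n\}$, and let $\Theta\in C_c^\infty([-1,1]^n)$ satisfy $\Theta(0)=1$. The operators $X_S[\Theta(2^{-k}\cdot)]$ are dominated by $CV_qF_S$, so they are of restricted weak type uniformly in $k$. Freeze the inputs with $p_j=\infty$. The hypotheses of Theorem \ref{T3} are open in the other exponents. By the multilinear Marcinkiewicz theorem \cite[\S7.2]{G}, restricted weak type on an open set of H\"older exponents implies strong type on that set. Now let $k\to\infty$ and apply Fatou's lemma.
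\end{proof}

\subsection{Restricted Type Estimates}

Fix a block $S$ with $d=|S|\ge2$, and assume Theorem \ref{VT} for all shorter blocks. For $d=2$ this assumption is empty.

\subsubsection{Tile Decomposition}

Take a Littlewood--Paley partition of unity in the differences $v_{j+1}-v_j$ and, at each scale, a lattice partition of unity in the first coordinate. This gives $0\le\Psi_0\in C_c^\infty(\R^S)$, supported off the diagonal, such that
\[
\sum_{k,l\in\mathbb Z}\Psi_0(2^{-k}v-l\mathbf 1)=1\quad\text{off the diagonal},\qquad \mathbf 1=(1,\dots,1).
\]
Let $C_0\ge200$ be large in terms of $\vec\alpha$. Consider a point of $\operatorname{supp}\Psi_0$ in the closed simplex. Its maximal runs of equal coordinates split $S$ into at least two blocks $B$. If $\varepsilon$ is a small power of $2$, the dyadic intervals $\omega^B$ of length $\varepsilon$ containing these coordinates are at mutual distance at least $C_0\varepsilon$. The box $\prod_B(2\omega^B)^B$ is a neighborhood of the point. By compactness, $\Psi_0$ is a finite sum of nonnegative smooth functions, each of which vanishes on the simplex or is supported in such a box. Fix one function $\Psi$ of the second kind. From now on $B$ runs over its blocks.

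Let $C_1=1+\sum_j|\alpha_j|$. If $\alpha_S\ne0$, fix a power of two $C_2\ge\max\{1,2C_1/|\alpha_S|\}$. Let $\omega^0$ be the dyadic interval of length $C_2\varepsilon$ that contains $\alpha_S^{-1}\sum_B\alpha_Bc(\omega^B)$; we may assume $C_2\varepsilon\le1$. Choose $K$ so that all $30\omega^B$ and $30\omega^0$ lie in $(-K,K)$. Finally, restrict $k$ and $l$ to fixed residue classes modulo an integer $\kappa$ that is large in terms of $K$, $\varepsilon$, and $\vec\alpha$.

A \emph{tile} is a triple $Q=(I_Q,k,l)$, where $I_Q$ is a dyadic interval of length $2^{-k}$. For $B$ a block or the index $0$, put
\[
\omega_Q^B=2^k(l+\omega^B),\qquad W_Q=2^k[l-K,l+K],\qquad \chi_Q=\chi_{I_Q}.
\]
Since $\kappa$ is large, distinct intervals $W_Q$ of equal length are disjoint, and
\begin{equation}\label{sparse}
|I_{Q'}|<|I_Q|\ \text{ and }\ 20\omega^B_Q\cap20\omega^B_{Q'}\ne\emptyset\quad\Longrightarrow\quad W_Q\subset25\omega^B_{Q'} .
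\end{equation}
Take a Schwartz function $\eta$ with $\hat\eta(0)=1$ and $\operatorname{supp}\hat\eta\subset[-\varepsilon,\varepsilon]$. By Poisson summation its integer translates sum to $1$. With $\Psi_Q=\Psi(2^{-k}\cdot-l\mathbf 1)$, define
\[
y_Q[\Theta](x)=\eta\big(2^k(x-c(I_Q))\big)\,X_S[\Theta\Psi_Q](x),\qquad y_Q=y_Q[1].
\]
The Fourier support of $y_Q$ lies within $C_1\varepsilon2^k$ of $\zeta_Q=\sum_B\alpha_Bc(\omega^B_Q)$. If $\alpha_S\neq0$, it therefore lies in $\{\alpha_Sv:v\in2\omega_Q^0\}$.

Summing $y_Q[\Theta]$ over all tiles, and over the finitely many choices of $\Psi$ and of residue classes, gives $X_S[\Theta]$. The sum converges absolutely. By Fatou's lemma it suffices to prove the estimate of Theorem \ref{VT} for
\[
F_\Q(x,\omega)=\sup_{\Theta\in\A_S(\omega)}\Big|\sum_{Q\in\Q}y_Q[\Theta](x)\Big|,
\]
uniformly over finite sets $\Q$ of tiles. We also set
\[
F_B(Q)=\sup_{x\in I_Q}F_B(x,\omega_Q^B),\qquad Y(Q)=\prod_BF_B(Q).
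\]

\begin{definition}
The \emph{tree} $T$ with dyadic top $I_T$ and frequency $\xi_T$ consists of the tiles with $I_Q\subset I_T$ and $\xi_T\in W_Q$. A tile $Q\in T$ is \emph{$B$-lacunary} if $\xi_T\notin30\omega^B_Q$. It is \emph{summable} if it is lacunary for two blocks, or for one block $B$ with $\alpha_B=0$. An \emph{$N$-forest} is a finite family of trees with $\sum_{I_T\subset I}|I_T|\le N|I|$ for every dyadic $I$.
\end{definition}

Distinct tiles of a tree have distinct intervals $I_Q$. Each tile of a tree is lacunary for all blocks but at most one.

\begin{lemma}\label{packets}
Let $Q=(I_Q,k,l)$ and $\Theta\in\A_S(\omega)$.
\begin{enumerate}
\item[(a)] If $y_Q[\Theta]\ne0$, then $30\omega_Q^B\subset5\omega$ for every block $B$. In particular, $\varepsilon2^k<|\omega|$.
\item[(b)] $|y_Q|+|y_Q[\Theta]|\lesssim Y(Q)\chi_Q^M$.
\item[(c)] If $\varepsilon2^k<|\omega|$ and $\xi\in W_Q$, then $|y_Q[\Theta]-\Theta(\xi\mathbf 1)y_Q|\lesssim2^k|\omega|^{-1}Y(Q)\chi_Q^M$.
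\item[(d)] If $Q\in T$ is not summable, then $|\zeta-\alpha_S\xi_T|\simeq2^k$ on the Fourier support of $y_Q$. If also $\alpha_S\ne0$, then $Q$ is $0$-lacunary.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), every $2\omega^B_Q$ meets $3\omega$. Since there are at least two blocks, $3|\omega|\ge(C_0-1)\varepsilon2^k$, and (a) follows.

Next, suppose $|\partial^\gamma\Phi|\lesssim2^{-k|\gamma|}$ on $\operatorname{supp}\Psi_Q$ for $|\gamma|\le L_d$. On the box $\prod_B(3\omega_Q^B)^B$, a vector is increasing exactly when it is increasing on each block. Expand $\Phi\Psi_Q$ in a Fourier series on this box, and multiply by a product of cutoffs equal to $1$ on $\prod_B(2\omega_Q^B)^B$. The coefficient with index $\mathbf n\in\mathbb Z^d$ is $O((1+|\mathbf n|)^{-L_d})$. The corresponding term has at most $d$ factors, each $O((1+|\mathbf n|)^{L_{d-1}})$ times a member of $\A_B(\omega^B_Q)$. Hence
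\[
|X_S[\Phi\Psi_Q](x)|\lesssim\prod_BF_B(x,\omega_Q^B).
\]
By \eqref{const} and the decay of $\eta$, we get $|y_Q[\Phi]|\lesssim Y(Q)\chi_Q^M$. To obtain (b) and (c), take $\Phi=1$, $\Phi=\Theta$, and $\Phi=2^{-k}|\omega|(\Theta-\Theta(\xi\mathbf 1))$.

In (d) there are exactly two blocks $B,B'$, labeled so that $\xi_T\in30\omega_Q^{B'}$, and $\alpha_B\ne0$. Then
\[
|\zeta_Q-\alpha_S\xi_T|\ge\big((C_0-15)|\alpha_B|-15|\alpha_{B'}|\big)\varepsilon2^k .
\]
Both claims follow if $C_0$ is large in terms of $\vec\alpha$, $C_1$, and $C_2$.
\end{proof}

\subsubsection{Tree Selection}

For a function $F\ge0$ on tiles, and $B$ a block or $0$, define
\[
\Size_{B,q}(F,\Q)=\sup_T\Big(\frac1{|I_T|}\sum_{Q\in\Q\cap T,\ B\text{-lacunary}}F(Q)^q|I_Q|\Big)^{1/q}.
\]
This dominates $F(Q)$ for each $Q\in\Q$: take $I_T=I_Q$ and let $\xi_T$ be an endpoint of $W_Q$.

\begin{lemma}\label{select}
Let $\Q$ be finite, $q\ge1$, and $\lambda>0$. We can remove two families of trees from $\Q$, with tops among the intervals $I_Q$, $Q\in\Q$, so that the remaining tiles have $\Size_{B,q}\le2\lambda$. Within each family there are disjoint sets $\Q_T\subset\Q\cap T$ such that:
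\begin{enumerate}
\item[(i)] $\sum_{Q\in\Q_T}F(Q)^q|I_Q|>\lambda^q|I_T|$;
\item[(ii)] the rectangles $I_Q\times20\omega_Q^B$, $Q\in\bigcup_T\Q_T$, are pairwise disjoint;
\item[(iii)] if $Q\in\Q_T$, $Q'\in\Q_{T'}$, $|I_{Q'}|<|I_Q|$, and $20\omega^B_Q$ meets $20\omega^B_{Q'}$, then $I_{Q'}\cap I_T=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Q$ is finite, we need only consider finitely many frequencies $\xi_T$. We need only consider tops of the form $I_Q$, because any other top can be replaced by the maximal such intervals inside it.

Let $\Q_T$ be the set of remaining tiles of $T$ for which $30\omega_Q^B$ lies to the right of $\xi_T$. Among the trees satisfying (i), choose one with largest $\xi_T$, remove all of $T$, and repeat. This produces the first family. The reflected procedure produces the second, and the size bound follows.

In the situation of (iii), \eqref{sparse} gives $\xi_T\in25\omega^B_{Q'}$. For the first family this means $\xi_T>\xi_{T'}$, so $T$ was removed before $T'$; the second family is symmetric. Since $\xi_T\in W_{Q'}$ and $Q'$ survived, $I_{Q'}\not\subset I_T$. This proves (iii), and (ii) follows from it.
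\end{proof}

The next lemma is the usual Bessel inequality. It concerns pairs $P=(I_P,\omega_P)$ of dyadic intervals for which $|I_P||\omega_P|$ is a fixed constant. We write $G(P)=\sup_{x\in I_P}G(x,\omega_P)$.

\begin{lemma}\label{bessel}
Let $G$ be a wave packet transform of $g\in L^2$. Consider finitely many disjoint finite sets $\Q_T$ of pairs, the members of $\Q_T$ having distinct intervals $I_P\subset I_T$. Assume (i) with $F=G$ and $q=2$, and assume (ii) and (iii) with $9\omega_P$ in place of $20\omega_Q^B$. If $G(P)\lesssim\lambda$ for all these pairs, then for every dyadic $I$,
\[
\lambda^2\sum_T|I_T|\lesssim\|g\|_2^2,\qquad \lambda^2\sum_{I_T\subset I}|I_T|\lesssim\int|g|^2\chi_I^2 .
\]
\end{lemma}

\begin{proof}
Choose $\phi_P$ with $G(P)\le2|\langle g,\phi_P\rangle|$, with $|\phi_P|\lesssim|I_P|^{-1}\chi_{I_P}^{100}$, and with Fourier support in $\{av:v\in3\omega_P\}$. Put $\Sigma=\sum_PG(P)^2|I_P|$. By duality and Cauchy--Schwarz,
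\[
\Sigma^2\lesssim\|g\|_2^2\sum_{P,P'}G(P)G(P')\int_{I_{P'}}\chi_{I_P}^3 ,
\]
where we sum over $|I_{P'}|\le|I_P|$ with $3\omega_P\cap3\omega_{P'}\ne\emptyset$. Equal lengths contribute $O(\Sigma)$ by Schur's test. For fixed $P\in\Q_T$, the shorter intervals $I_{P'}$ lie outside $I_T$ by (iii). They are pairwise disjoint by (ii), because each $9\omega_{P'}$ contains $\omega_P$. These terms therefore contribute at most a constant times
\[
\lambda^2\sum_T\sum_{P\in\Q_T}\int_{\R\setminus I_T}\chi_{I_P}^3\lesssim\lambda^2\sum_T|I_T|\le\Sigma .
\]
So $\Sigma\lesssim\|g\|_2^2$, which gives the first bound. For the second, keep the $T$ with $I_T\subset I$ and put $\varpi(x)=1+i(x-c(I))/|I|$. Repeat the argument with $g/\overline\varpi$ and $\varpi\phi_P$. Multiplication by $\varpi$ does not enlarge Fourier supports and costs one power of decay.
\end{proof}

\subsubsection{Size Restrictions}

We quote the standard size estimate \cite[Lemma 6.13]{MS}. It follows from the weak $(1,1)$ bound for the square function and the John--Nirenberg inequality.

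\begin{lemma}\label{JN}
Let $\mathcal J$ be a finite family of dyadic intervals. Suppose $\int\phi_J=0$ and $|\phi_J|+|J||\phi_J'|\lesssim|J|^{-1}\chi_J^{100}$ for $J\in\mathcal J$. Then for every dyadic $I$,
\[
\Big(\frac1{|I|}\sum_{J\in\mathcal J,\,J\subset I}|\langle f,\phi_J\rangle|^2|J|\Big)^{1/2}\lesssim\sup_{J\in\mathcal J}\frac1{|J|}\int|f|\chi_J^2 .
\]
\end{lemma}

We assign exponents $q_B$ and $b_B$ to each block $B$.
\begin{itemize}
\item If $B=\{j\}$, let $q_B=2$ and $b_B=\beta_j$.
\item If $\beta_B>1$, let $q_B=b_B=1$. This includes every block with $\alpha_B=0$.
\item Otherwise, choose $q_B\in(1/\beta_B,2)$, as \eqref{beta} allows, and let $b_B=1/q_B$.
\end{itemize}
Abbreviate $\Size_B(\Q)=\Size_{B,q_B}(F_B,\Q)$.

\begin{lemma}\label{forest}
For every block $B$ and $m>0$ there is a set $\Omega$ with $|\Omega|\le m$ and the following property. Let $\Q$ be a finite set of tiles with $I_Q\not\subset\Omega$, and let $N\ge0$. Then there is an $N$-forest, with tops among the intervals $I_Q$, such that the tiles of $\Q$ outside it satisfy
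\[
\Size_B\lesssim A_B\,m^{-1/p_B}(1+N)^{-b_B}.
\]
\end{lemma}

\begin{proof}
CASE 1: $B=\{j\}$. Put $\tau=\min\{1,C|E_j|/m\}$ and $\Omega=\{\M1_{E_j}>\tau\}$. If $I\not\subset\Omega$, then $\int_{E_j}\chi_I^2\lesssim\tau|I|$. After modulation by $-\alpha_j\xi_T$, the wave packets of the $B$-lacunary tiles of $T$ satisfy the hypotheses of Lemma \ref{JN}. Hence $\Size_B(\Q)\lesssim\tau$.

Apply Lemma \ref{select} successively with $\lambda=C\tau,C\tau/2,\dots$. By Lemma \ref{bessel}, the trees removed down to level $\lambda$ form an $O(\tau\lambda^{-2})$-forest. Stop before this bound exceeds $N$. The remaining size is at most a constant times
\[
\min\{\tau,(\tau/N)^{1/2}\}\lesssim\tau^{1-\beta_j}(1+N)^{-\beta_j},
\]
since $\beta_j\le1/2$. Finally, $\tau^{1-\beta_j}\le\tau^{1/p_j}\lesssim A_Bm^{-1/p_j}$.

CASE 2: $|B|\ge2$. Put $q=q_B$, $\tau=CA_Bm^{-1/p_B}$, and $O=\{V_qF_B>\tau\}$. By the inductive hypothesis, $\Omega=\{\M1_O>1/2\}$ has measure at most $m$ if $C$ is large. For $Q\in\Q$, at least half of $I_Q$ lies outside $O$. Suppose that some tiles of $\Q$ have $I_Q\subset I$ and pairwise disjoint rectangles $I_Q\times20\omega^B_Q$. By \eqref{const}, the sum over these tiles satisfies
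\[
\sum F_B(Q)^q|I_Q|\lesssim\int_{I\setminus O}(V_qF_B)^q\le\tau^q|I| .
\]
By \eqref{sparse}, this applies to the $B$-lacunary tiles of any tree. So $\Size_B(\Q)\lesssim\tau$, which settles $N<1$. For $N\ge1$, use Lemma \ref{select} with $\lambda=C\tau N^{-1/q}$. By (i), (ii), and the last display, the removed trees form an $N$-forest.
\end{proof}

Let $\sigma=C\prod_B\Size_B(\Q)$ with $C$ large. For every tree $T$ we have
\begin{equation}\label{sigma}
\sum_{Q\in\Q\cap T}Y(Q)^2|I_Q|\le\sigma^2|I_T|,\qquad \sum_{Q\in\Q\cap T,\ \text{summable}}Y(Q)|I_Q|\le\sigma|I_T| .
\end{equation}
The first bound holds because each tile is lacunary for some block and $q_B\le2$. For the second, use Cauchy--Schwarz on two lacunary factors, or use $q_B=1$ when $\alpha_B=0$. All other factors are bounded pointwise by their sizes.

\begin{definition}
A finite set $\Q$ of tiles is a \emph{$(\sigma,N,\Omega)$-piece} if it satisfies \eqref{sigma} and is covered by an $N$-forest whose tops lie in $\Omega$.
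\end{definition}

In the next three results $\Q$ is such a piece. We let $U\subset\R$ be a set on which $\chi_{I_T}\le\delta\le1$ for every tree $T$ of its forest. In the proofs we normalize $\sigma=1$, so that $Y\le1$ on $\Q$.

\subsubsection{$\ell^1$ Estimate}

\begin{lemma}\label{l1}
For $1<s<\infty$, we have $\|V_1F_\Q\|_{L^s(U)}\lesssim\delta^M\sigma N|\Omega|^{1/s}$.
\end{lemma}

\begin{proof}
We recall Carleson's embedding. Suppose numbers $a_J\ge0$, indexed by dyadic $J\subset\Omega$, satisfy $\sum_{J\subset I}a_J|J|\le N|I|$ for all dyadic $I$. Then for $\phi\ge0$ and $1<s<\infty$,
\begin{equation}\label{carl}
\sum_Ja_J|J|\inf_J\phi\le N\int_\Omega\phi,\qquad \Big\|\sum_Ja_J\chi_J^2\Big\|_s\lesssim N|\Omega|^{1/s}.
\end{equation}
The first bound follows by considering the level sets of $\phi$. The second follows from it by duality and the maximal theorem.

Suppose first that $\Q$ lies in one tree $T$. We claim that
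\begin{equation}\label{tree}
V_1F_\Q\lesssim\chi_{I_T}^M\ \text{ off }3I_T,\qquad \|V_1F_\Q\|_{L^t(3I_T)}\lesssim|I_T|^{1/t}\ \text{ for }2<t<\infty .
\end{equation}
By Lemma \ref{packets}(a), each tile contributes to at most one interval of a separated family. So $V_1F_\Q\lesssim\sum_Q\chi_Q^{M+2}$ by Lemma \ref{packets}(b), which gives the first claim.

If $\xi_T\notin20\omega$, then all tiles contributing to $F_\Q(x,\omega)$ are summable, again by (a). At most one interval of a separated family has $\xi_T\in20\omega$. For that interval, use Lemma \ref{packets}(c) with $\xi=\xi_T$; the errors form a geometric series in $k$. Let $h_k$ be the sum of the non-summable $y_Q$ with $|I_Q|=2^{-k}$. We obtain
\[
V_1F_\Q\lesssim1+\sum_{Q\text{ summable}}Y(Q)\chi_Q^2+\sup_{k_0}\Big|\sum_{k\le k_0}h_k\Big| .
\]
The middle term is controlled by \eqref{sigma} and \eqref{carl}. By Lemma \ref{packets}(d) and the choice of $\kappa$, the $h_k$ have Fourier supports in well-separated annuli about $\alpha_S\xi_T$. Their partial sums are thus smooth Fourier truncations of $\sum_kh_k$, and are dominated by $\M(\sum_kh_k)$. By Littlewood--Paley theory, \eqref{sigma}, and \eqref{carl},
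\[
\Big\|\sum_kh_k\Big\|_t\lesssim\Big\|\sum_QY(Q)^2\chi_Q^2\Big\|_{t/2}^{1/2}\lesssim|I_T|^{1/t}.
\]
This proves \eqref{tree}.

In general, partition $\Q$ into sets $\Q_T\subset T$, with $T$ in the forest. Let $g\ge0$ and $1<u<\min\{2,s'\}$. Note that $\delta\gtrsim1$ if $U$ meets $3I_T$. Hence \eqref{tree} and H\"older's inequality give
\[
\int_Ug\,V_1F_{\Q_T}\lesssim\delta^M|I_T|\inf_{I_T}(\M g^u)^{1/u}.
\]
By \eqref{carl} and the maximal theorem, the sum over $T$ is $O(\delta^MN|\Omega|^{1/s}\|g\|_{s'})$.
\end{proof}

\subsubsection{$\ell^2$ Estimate}

\begin{lemma}\label{l2}
If $\alpha_S\ne0$ and $\lambda\ge C\sigma$ with $C$ large, then $\int\nu_\lambda F_\Q\lesssim\lambda^{-2}\sigma^2N|\Omega|$.
\end{lemma}

\begin{proof}
Let $h=\sum_{Q\in\Q}y_Q$. All wave packet transforms in this proof use $a=\alpha_S$. The tops of the forest have total length at most $N|\Omega|$.

\emph{Step 1: $\|h\|_2^2\lesssim N|\Omega|$.} Let $G$ be the transform of a function $g$ with $\|g\|_2=1$, and put $G(Q)=\sup_{x\in I_Q}G(x,\omega_Q^0)$. The Fourier support of $y_Q$, Lemma \ref{packets}(b), and \eqref{const} give
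\[
|\langle y_Q,g\rangle|\lesssim Y(Q)G(Q)|I_Q|.
\]
Apply Lemmas \ref{select} and \ref{bessel} at decreasing dyadic levels $\mu$. This splits the tiles with $G(Q)\ne0$ into sets $\Q_\mu$ with $\Size_{0,2}(G,\Q_\mu)\lesssim\mu$, where $\Q_\mu$ is covered by trees of total top length $O(\mu^{-2})$. For any tree $T$,
\[
\sum_{Q\in\Q_\mu\cap T}Y(Q)G(Q)|I_Q|\lesssim\mu|I_T| .
\]
Indeed, on summable tiles we use $G(Q)\lesssim\mu$ and \eqref{sigma}. The other tiles are $0$-lacunary, and we use Cauchy--Schwarz and \eqref{sigma}. Taking the better of the two covers of $\Q_\mu$, we find
\[
|\langle h,g\rangle|\lesssim\sum_\mu\mu\min\{\mu^{-2},N|\Omega|\}\lesssim(N|\Omega|)^{1/2}.
\]

\emph{Step 2: the transform $H$ of $h$ satisfies $\int\nu_\lambda H\lesssim\lambda^{-2}\|h\|_2^2$ for all $\lambda>0$.} Take any finite set of pairs $P$ with $|I_P||\omega_P|=1$ and $\mu<H(P)\le2\mu$. Run through it in order of decreasing $|I_P|$. Select a pair if its rectangle $I_P\times9\omega_P$ misses those already selected. By Lemma \ref{bessel}, applied to singletons, the selected pairs satisfy $\sum|I_P|\lesssim\mu^{-2}\|h\|_2^2$.

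Every pair $P'$ of the set has a selected $P$ with $I_{P'}\subset I_P$ and $c(\omega_P)\in20\omega_{P'}$. So pairs over a point $x$ with separated frequency intervals number at most $\sum1_{I_P}(x)$, summed over the selected pairs. Now use monotone convergence and sum over $\mu=\lambda,2\lambda,4\lambda,\dots$.

\emph{Step 3: comparison of $F_\Q$ with $H$.} Let $\Theta\in\A_S(\omega)$ and $\theta(v)=\Theta(v\mathbf 1)$. Then $|\theta(D/\alpha_S)h|\lesssim H(\cdot,\omega)$. We compare $y_Q[\Theta]$ with $\theta(D/\alpha_S)y_Q$. Both vanish unless $W_Q$ meets $3\omega$.

Suppose $\varepsilon2^k\ge|\omega|$, so that $y_Q[\Theta]=0$. If $\theta(D/\alpha_S)y_Q\ne0$, then $c(\omega)\in5\omega_Q^0$. Let $T$ be the tree with frequency $c(\omega)$ whose top $J$ contains $I_Q$ and has length $1/|\omega|$. By Lemma \ref{packets}(d), $Q$ is summable in $T$. Also
\[
|\theta(D/\alpha_S)y_Q|\lesssim Y(Q)|I_Q||J|^{-1}\chi_J^2 .
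\]
By \eqref{sigma}, all such tiles together contribute $O(\sum_J\chi_J^2)=O(1)$.

Suppose $\varepsilon2^k<|\omega|$. Then both functions equal $\theta(2^kl)y_Q+O(2^k|\omega|^{-1}Y(Q)\chi_Q^2)$. For the first this is Lemma \ref{packets}(c). For the second, note that $\theta-\theta(2^kl)$ agrees on $2\omega_Q^0$ with $O(2^k/|\omega|)$ times a member of $\A(\omega_Q^0)$.

Let $\mathcal R_\rho(x,\omega)$ be the sum of $\rho^{-1}Y(Q)\chi_Q^2(x)$ over the $Q\in\Q$ with $|\omega|=\rho2^k$ and $W_Q\cap3\omega\ne\emptyset$. We have shown that
\[
F_\Q\lesssim1+H+\mathcal R,\qquad \mathcal R=\sum_{\rho>\varepsilon\text{ dyadic}}\mathcal R_\rho .
\]
The tiles in $\mathcal R_\rho(x,\omega)$ satisfy $\sum\chi_Q^2\lesssim\rho$, and for fixed $\rho$ each tile occurs for $O(1)$ intervals $\omega$. By Cauchy--Schwarz and \eqref{sigma},
\[
\int\sum_\omega\mathcal R_\rho^2\lesssim\rho^{-1}\sum_{Q\in\Q}Y(Q)^2|I_Q|\le\rho^{-1}N|\Omega| .
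\]
Minkowski's inequality gives $\int\sum_\omega\mathcal R^2\lesssim N|\Omega|$. The lemma now follows from Steps 1 and 2 and Chebyshev's inequality.
\end{proof}

\begin{corollary}\label{lq}
Suppose $q=1<s<\infty$, or else $\alpha_S\ne0$ and $1<q<s<q'$. Then
\[
\|V_qF_\Q\|_{L^s(U)}\lesssim\delta^M\sigma N^{1/q}|\Omega|^{1/s}.
\]
\end{corollary}

\begin{proof}
For $q=1$ this is Lemma \ref{l1}. Otherwise, summing over dyadic $\lambda\ge C$, we have
\[
(V_qF_\Q)^q\lesssim V_1F_\Q+\sum_\lambda\lambda^q\nu_\lambda F_\Q .
\]
Put $u=s/q>1$. Since $s<q'$, we can choose $\vartheta$ with $q-1<\vartheta<1/u$. Define $t\in(1,\infty)$ by $1/u=\vartheta+(1-\vartheta)/t$. Lemma \ref{l2} bounds $\nu_\lambda F_\Q$ in $L^1$. Lemma \ref{l1} bounds it in $L^t(U)$, because $\nu_\lambda F_\Q\le\lambda^{-1}V_1F_\Q$. By H\"older's inequality,
\[
\|\nu_\lambda F_\Q\|_{L^u(U)}\lesssim\delta^{M(1-\vartheta)}\lambda^{-1-\vartheta}N|\Omega|^{1/u}.
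\]
The sum over $\lambda$ converges since $q<1+\vartheta$. Bound $V_1F_\Q$ in $L^u(U)$ by Lemma \ref{l1}, take $q$-th roots, and recall that $M$ is arbitrary.
\end{proof}

\subsubsection{Synthesis}

We now prove Theorem \ref{VT} for $S$. Since $V_q$ decreases with $q$, there are two cases.
\begin{itemize}
\item If $\beta_S>1$, we may take $q=1$. Fix $s>\max\{1,p_S\}$.
\item If $\beta_S\le1$, then $\alpha_S\ne0$. By \eqref{beta}, we may take $q$ so close to $1/\beta_S$ that $1<q<2$ and $p_S<q'$. Fix $s$ with $\max\{q,p_S\}<s<q'$.
\end{itemize}
In both cases we can arrange that $b=\sum_Bb_B>1/q$. If some $\beta_B>1$, then $b>1$ because there are at least two blocks. Otherwise $b$ can be taken arbitrarily close to $\beta_S$.

Fix $m>0$ and a finite set $\Q$ of tiles. Discard the tiles with $Y(Q)=0$, which contribute nothing. For $\mu\in2^{\mathbb Z}$, let $\Omega_\mu$ be the union over $B$ of the sets given by Lemma \ref{forest} with parameter $\mu m$. If $I_Q\not\subset\Omega_\mu$, then $Y(Q)\lesssim A_S(\mu m)^{-1/p_S}$. Also $|\Omega_\mu|\lesssim\mu m$. So each tile has a least $\mu$ with $I_Q\subset\Omega_\mu$, and we place it in the corresponding set $\Q_\mu$.

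No tile of $\Q_\mu$ has $I_Q\subset\Omega_{\mu/2}$. Apply Lemma \ref{forest} to $\Q_\mu$, with parameter $\mu m/2$, for every $B$ and for $N=0,1,2,4,\dots$. For $N\ge1$, let $\Q_{\mu,N}$ consist of the tiles that are first covered at stage $N$. These sets partition $\Q_\mu$, because the size bounds tend to zero. Multiplying the size bounds from the preceding stage, we see that $\Q_{\mu,N}$ is a $(\sigma,dN,\Omega_\mu)$-piece with
\[
\sigma\lesssim A_S(\mu m)^{-1/p_S}N^{-b}.
\]

Let $Z=\bigcup_{\mu<1}\{\M1_{\Omega_\mu}>\mu^{1/2}\}$, so that $|Z|\lesssim m$. On $U=\R\setminus Z$, every interval $I\subset\Omega_\mu$ satisfies $\chi_I\le\delta_\mu:=\min\{1,C\mu^{1/2}\}$. Corollary \ref{lq} gives
\[
\|V_qF_\Q\|_{L^s(U)}\lesssim A_S\sum_{\mu,N}\delta_\mu^M(\mu m)^{1/s-1/p_S}N^{1/q-b}\lesssim A_S\,m^{1/s-1/p_S}.
\]
Here we used $b>1/q$ for the sum over $N$, $s>p_S$ for large $\mu$, and the factor $\delta_\mu^M$ for small $\mu$. By Chebyshev's inequality,
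\[
|\{V_qF_\Q>A_Sm^{-1/p_S}\}|\lesssim m .
\]
Since $m$ is arbitrary, this is the required weak type bound. Theorem \ref{VT}, and with it Theorem \ref{T3}, is proved. \qed

\section{$C^{1,1,-2}$ and $C^{1,1,1,-2}$ Estimates}

Write $x_j=1/p_j$. For a block $S$ of three indices, $\beta_S>1$ holds exactly when
\begin{equation}\label{three}
x_i+x_j<3/2\ \text{ for all distinct }i,j\in S,\qquad \sum_{j\in S}x_j<2 .
\end{equation}
This follows by expanding the three minima in $\beta_S$.

\begin{proof}[Proof of Theorem \ref{T1}]
The only block with $\alpha_S=0$ is $\{1,2,3\}$. The nine points defining $\mathbb A$ satisfy the non-strict form of \eqref{three}, as well as $x_2+x_3\ge1/2$. Hence \eqref{three} and $x_2+x_3>1/2$ hold in $\mathbb A$, and $x_1+x_2>1/2$ holds in $\mathbb A'$. So Theorem \ref{T3} applies on $\mathbb A\cap\mathbb A'$. It also applies at $x_1=x_2=x_3=1/(3r)$ for $1/2<r<\infty$.
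\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The only block with $\alpha_S=0$ is $\{2,3,4\}$. The sixteen points defining $\mathbb B$ satisfy the non-strict form of \eqref{three} for this block, as well as $x_3+x_4\ge1/2$. Hence \eqref{three} and $x_3+x_4>1/2$ hold in $\mathbb B$, and $x_2+x_3>1/2$ holds in $\mathbb B'$. The one remaining hypothesis of Theorem \ref{T3} is \eqref{extra}. That theorem also applies at $(x_1,\dots,x_4)=\frac1{3r}(1,\frac12,\frac12,1)$ for $1/3<r<\infty$.
\end{proof}

\end{document}
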